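\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Computing without memory in three passes]{Computing without Memory in Three Passes: The Burckel--Gioan--Thom\'e Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map $f:A^n\to A^n$ is computed without memory when it is written as a composition of instructions, each of which overwrites a single coordinate. Permutations need at most $2n-1$ instructions. For arbitrary maps the best known bound has been $4n-3$, which corresponds to Thompson's 1978 multicast network of four butterflies. Burckel, Gioan and Thom\'e asked for the best possible general bound. We show that it is $3n+O(\log n)$.

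More precisely, over an alphabet of size $q$ every map can be computed with at most $3n+4\lceil\log_q(4n^2)\rceil+28$ instructions. If $q$ is large in terms of $n$, then some maps need $3n-2$ instructions, and $3n+32$ always suffice. For Boolean maps the worst case is $(3+o(1))n$.
\end{abstract}

\maketitle

\section{Introduction}
Informally, to compute without memory is to transform the contents of $n$ registers by overwriting one register at a time, with nowhere to keep a copy of what is overwritten. Let $L_q(n)$ be the least number of such steps that suffices for every map on $n$ registers, each holding one of $q$ symbols. Our main result (Theorem \ref{upper}) is that $L_q(n)\le 3n+O(\log n)$, uniformly in $q$. We also prove that the coefficient $3$ cannot be lowered, either for large alphabets (Theorem \ref{large}) or for the Boolean alphabet (Theorem \ref{fixed}).

The model is due to Burckel \cite{Bu}, and Burckel and Morillon \cite{BM} showed that $L_2(n)\le n^2$. For permutations $2n-1$ steps suffice, by the rearrangeability of the Bene\v s network \cite{Be}, and Gadouleau and Riis \cite{GR} proved that this is sharp. Computing an arbitrary map is the reverse of multicast routing. Ofman \cite{Of} solved that routing problem with five successive butterflies, and Thompson \cite{Th} with four. The corresponding bound
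\[
L_q(n)\le 4n-3
\]
was proved for $q=2$ in \cite{BGT09}, and for all $q$ in \cite{BGT} and \cite{GR}. Burckel, Gioan and Thom\'e \cite[Open problem 1]{BGT} asked to improve it and to find the best possible general bound. Apart from the value $L_2(2)=3$, noted in \cite{GR}, we know of no earlier improvement, and of no earlier lower bound exceeding $2n-1$. Related work treats restricted sets of instructions or additional registers; see \cite{Br,CFG}.

We determine the best general bound, $\max_q L_q(n)$, up to an additive $O(\log n)$. For the upper bound we run one pass backwards from the output, and gradually divide the fibres of the map into pieces which tile $A^n$ by subcubes. A Bene\v s program can collapse such subcubes at no extra cost. Splitting an object one step at a time, while a rounding lemma keeps several counts fair, is the technique of Baranyai's theorem \cite{Bar} and of Bahmanian's detachment theorem for hypergraphs \cite{Bah}, whose terminology we borrow. Here one of the counts must be shared exactly. We remove its rounding errors with a reserve of lines supplied by an isoperimetric inequality.

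Sections \ref{terms} and \ref{detach} contain the definitions and two ways of building programs. The results are stated in Section \ref{results}. The upper bound is proved in Section \ref{proofupper}, and the lower bounds in Section \ref{prooflower}. Section \ref{cor} gives the consequences, including those for multicast routing.

\section{Terminology and definitions}\label{terms}
Throughout, $q,n\ge2$, $A=\mathbb Z_q$, $V=A^n$ and $N=q^n$. An \textit{$i$-line} is a set of $q$ points of $V$ which differ only in coordinate $i$. An \textit{instruction} which \textit{updates} coordinate $i$ is a map $g:V\to V$ that sends each $i$-line into itself. A \textit{program} of \textit{length} $L$ for $f:V\to V$ is a sequence of instructions $g_1,\dots,g_L$ with $f=g_L\circ\dots\circ g_1$. Its \textit{signature} is the sequence of coordinates updated. We write $\ell(f)$ for the least length of a program for $f$, so that $L_q(n)=\max_f\ell(f)$. Clearly $\ell(f\circ f')\le\ell(f)+\ell(f')$.

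It helps to picture a map $F:V\to V$ as an arrangement of \textit{tokens} (the elements of the domain) in \textit{cells} (the elements of the codomain), with token $a$ in cell $F(a)$. A cell is \textit{occupied} if it holds a token, and \textit{empty} otherwise. A line is \textit{mixed} if it has both an occupied cell and an empty cell.

\begin{example}
Let $q=n=2$ and $f(x_1,x_2)=(x_2,x_1x_2)$. Then:
\begin{itemize}
\item $x_2\leftarrow x_1+x_2$, $x_1\leftarrow x_1+x_2$, $x_2\leftarrow x_1(x_1+x_2)$ is a program for $f$ with signature $2,1,2$;
\item cell $00$ holds the tokens $00$ and $10$, cell $01$ is empty, and the other cells hold one token each;
\item the $2$-line $\{00,01\}$ is mixed, and the $2$-line $\{10,11\}$ is not.
\end{itemize}
\end{example}

We use the two classical bounds in the following form.

\begin{lemma}[{\cite[Theorems 3 and 13]{BGT}}]\label{known}
Every permutation of $A^m$ has a program of length $2m-1$ with signature $1,\dots,m,\dots,1$. Every map $A^m\to A^m$ has a program of length $4m-3$ with signature $1,\dots,m,\dots,1,\dots,m,\dots,1$.
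\end{lemma}

Suppose that $g:V\to V$ changes only a given set of $m$ coordinates. The second signature does not depend on the map, so the lemma can be applied simultaneously for all values of the other coordinates. Hence
\begin{equation}\label{local}
\ell(g)\le 4m-3.
\end{equation}

\section{Detachments and collapses}\label{detach}
Let $F,F':V\to V$. We call $F'$ an \textit{$i$-detachment} of $F$ if $F'(a)$ and $F(a)$ agree outside coordinate $i$ for every $a$, and any two tokens which share a cell in $F'$ also share a cell in $F$. Thus the tokens move along $i$-lines, and the contents of a cell may be split, but the contents of different cells are never combined. In this case $g(F'(a))=F(a)$ defines a map on the image of $F'$, which the identity extends to an instruction. Therefore
\begin{equation}\label{step}
\ell(F)\le\ell(F')+1.
\end{equation}
This is the description of programs in \cite[Section 2.1]{GR}, read backwards.

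Fix an ordering of the coordinates. A \textit{cylinder} is the set of all points which begin with a given word, called its \textit{prefix}. Suppose that $V$ is partitioned into cylinders, and that one point is chosen in each. The map which sends every cylinder to its chosen point is a \textit{collapse}.

\begin{lemma}\label{collapse}
If $\kappa$ is a collapse and $\pi$ is a permutation of $V$, then $\ell(\kappa\circ\pi)\le 2n-1$.
\end{lemma}
\begin{proof}
Number the coordinates $1,\dots,n$ in the given order. By Lemma \ref{known}, $\pi$ has a program with signature $n,\dots,2,1,2,\dots,n$. Let $y$ be the composition of its first $n-1$ instructions. After $i$ further instructions, the state on input $a$ is $(\pi(a)_{\le i},y(a)_{>i})$. This state determines $a$, since $\pi$ is injective. Put
\[
G_i(a)=\big(\kappa(\pi(a))_{\le i},\,y(a)_{>i}\big)\qquad(0\le i\le n).
\]
Then $G_0=y$ and $G_n=\kappa\circ\pi$. By \eqref{step}, it is enough to show that $G_{i-1}$ is an $i$-detachment of $G_i$.

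Let $G_{i-1}(a)=G_{i-1}(a')$, and let $C,C'$ be the cylinders of the partition containing $\pi(a),\pi(a')$. If one of them has a prefix of length at most $i-1$, then it contains the chosen point of the other, so $C=C'$. Otherwise $\kappa$ does not change the first $i-1$ coordinates of $\pi(a)$ or of $\pi(a')$, so $a=a'$. In both cases $G_i(a)=G_i(a')$.
\end{proof}

\section{Main results}\label{results}
\begin{theorem}\label{upper}
For all $q,n\ge2$,
\[
L_q(n)\le 3n+4\lceil\log_q(4n^2)\rceil+28.
\]
\end{theorem}

This is smaller than $4n-3$ for every alphabet as soon as $n\ge96$.

\begin{theorem}\label{large}
For all $q,n\ge2$,
\[
L_q(n)\ge 3n-2\left\lceil\frac{12n}{\log_2q}\right\rceil.
\]
\end{theorem}

\begin{theorem}\label{fixed}
For fixed $q\ge2$ and $n\to\infty$,
\[
L_q(n)\ge\left(1+\frac{q\ln q}{\ln q!}\right)n-O\big(\sqrt{n\ln n}\big).
\]
For $q=2$ the coefficient of $n$ is $3$.
\end{theorem}

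Two lemmas are needed for Theorem \ref{upper}. Both are standard, and we include their short proofs. The first is a form of the rounding argument of B\'ar\'any and Grinberg \cite{BG}.

\begin{lemma}\label{round}
Let $J$ be a finite set, and let $z_{j,s}\in[0,b_1]\times\dots\times[0,b_d]$ for $j\in J$ and $s\in A$. Then we can choose $s(j)\in A$ for each $j$ so that, for $1\le k\le d$, the $k$th entries of
\[
\sum_{j\in J}z_{j,s(j)}\qquad\text{and}\qquad z=\frac1q\sum_{j\in J}\sum_{s\in A}z_{j,s}
\]
differ by at most $db_k$.
\end{lemma}
\begin{proof}
The $|J|+d$ equations $\sum_sx_{j,s}=1$ $(j\in J)$ and $\sum_{j,s}x_{j,s}z_{j,s}=z$ have the non-negative solution $x_{j,s}=1/q$. So they have a non-negative solution with at most $|J|+d$ positive entries. Each $j$ has a positive entry, so at most $d$ indices $j$ have more than one. Choose $s(j)$ with $x_{j,s(j)}>0$. Only those $d$ or fewer indices cause an error, and each contributes at most $b_k$.
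\end{proof}

\begin{lemma}\label{iso}
Let $f:V\to V$ have image $S$, and put $M=\min\{|S|,N-|S|\}$. Then for some $i$ there are at least $2M/(nq)$ mixed $i$-lines.
\end{lemma}
\begin{proof}
There are at least $MN/2$ pairs $(a,b)$ with $a\in S$ and $b\notin S$. For each of them, change $a$ into $b$ one coordinate at a time, from left to right. Some step leads from an occupied cell to an empty cell of the same line. A mixed line contains at most $q^2/4$ such steps, and each step is used by at most $q^{n-1}$ pairs. Hence there are at least $(MN/2)/(qN/4)=2M/q$ mixed lines in all.
\end{proof}

\section{Proof of Theorem \ref{upper}}\label{proofupper}
\subsection{Blocks, nodes and parameters}
Fix $f:V\to V$, and let $S$ and $M$ be as in Lemma \ref{iso}. In this section we number the coordinates $0,1,\dots,n-1$, in such a way that the number $X$ of mixed $0$-lines satisfies $2M\le nqX$. We shall construct maps $F_0,\dots,F_{n-1}$ such that $F_0$ is a $0$-detachment of $f$, and $F_i$ is an $i$-detachment of $F_{i-1}$ for $i\ge1$. By \eqref{step},
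\begin{equation}\label{pass}
\ell(f)\le n+\ell(F_{n-1}).
\end{equation}

The contents of a $0$-line, possibly empty, form a \textit{block}. To \textit{move} a block is to carry its tokens to another $0$-line without changing their coordinate $0$. For $i\ge1$, an \textit{$i$-switch} is a set of $q$ blocks whose $0$-lines differ only in coordinate $i$. Permuting the blocks within each $i$-switch gives an $i$-detachment.

We call $f$ \textit{dense} if $|S|\ge N/2$, and \textit{sparse} otherwise. In the dense case, a block is \textit{plain} if each of its cells holds exactly one token. In the sparse case, a block is \textit{plain} if it is empty. All other blocks are \textit{special}. A dense $f$ has $M$ empty cells, and hence at most $M$ cells with more than one token. A sparse $f$ has $M$ occupied cells. In either case $f$ has at most $2M$ special blocks.

Let $u$ be the largest positive integer with $3nq^{u+5}\le X$, and let $u=0$ if there is none. Since $X\le q^{n-1}$, we have $u<n$. Also $X<3nq^{u+6}$, so
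\begin{equation}\label{fewspecial}
2M\le nqX<3n^2q^{u+7}.
\end{equation}
Put
\[
c=\min\big\{7+\lceil\log_q(4n^2)\rceil,\ n-1-u\big\}.
\]
The $c+1$ coordinates $0,u+1,\dots,u+c$ are \textit{local}. The coordinates greater than $u+c$, if any, are \textit{far}, and their values make up the \textit{far part} of a cell.

A \textit{node of depth $t$} is the set of all cells with prescribed values of the coordinates $1,\dots,t$. The nodes form a tree with root $V$. The children of a node of depth $t$ are indexed by the value $s\in A$ of coordinate $t+1$. Nodes of depth $u$ are called \textit{terminal}.

\subsection{Inductive construction of $F_0,\dots,F_u$}
Initially we let $F_0=f$. During the construction some tokens are tied into \textit{packs}, which are never split afterwards. The remaining tokens are \textit{free}, and at first all tokens are free. Each pack is \textit{formed at} some node. For a node $v$ of depth at most $u$, let $r(v)$ be $q^{n-u}$ minus the number of packs formed at the proper ancestors of $v$.

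Besides moving blocks, we shall occasionally \textit{transfer} tokens from one block to another. A block is \textit{fresh} if it came from one of the $X$ mixed lines and has not taken part in a transfer. So a fresh block has an occupied cell and an empty cell. We shall use the following observation.

\begin{itemize}
\item[($*$)] The cells of a fresh block may be permuted at any time, without an additional detachment.
\end{itemize}

Indeed, this block has only been moved as a whole. Apply the desired permutation to coordinate $0$ of its tokens in all the maps $F_0,F_1,\dots$ constructed so far. Then $F_0$ is still a $0$-detachment of $f$, and each later $F_i$ is still an $i$-detachment of $F_{i-1}$. None of the conditions below is affected.

For $0\le t\le u$, we shall ensure that $F_t$ satisfies the following conditions at every node $v$ of depth $t$, where $h=u-t$:
\begin{itemize}
\item[(A1)] every occupied cell holds a free token, and every pack lies in a single cell of the node at which it was formed;
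\item[(A2)] $v$ contains exactly $r(v)q^h$ free tokens;
\item[(A3)] if $u\ge1$, then $v$ contains at least $(3nq-5t)q^{h+4}$ fresh blocks;
\item[(A4)] $v$ contains at most $(3n^2q^3+5t)q^{h+4}$ special blocks.
\end{itemize}
They hold for $t=0$, by the choice of $u$ and by \eqref{fewspecial}. Suppose that they hold for some $t<u$, so that $h\ge1$. We obtain $F_{t+1}$ by performing three operations in each node $v$ of depth $t$.

\medskip\noindent\textit{Packing.}
As long as some cell of $v$ holds more than $q^h$ free tokens, tie $q^h$ of them into a pack, formed at $v$. Afterwards each occupied cell holds between $1$ and $q^h$ free tokens, so each block holds at most $q^{h+1}$. If $k$ packs have been formed, then $v$ contains $r'q^h$ free tokens, where $r'=r(v)-k$. Note that $r'$ is the value of $r$ at each child of $v$.

\medskip\noindent\textit{Rotating.}
In each $(t+1)$-switch of $v$ that contains a fresh block, choose a fresh block $P$ and any other block $Q$. If $Q$ is not empty, call $Q$ the \textit{donor} and $P$ the \textit{receiver}. If $Q$ is empty, call $P$ the donor and $Q$ the receiver. Number the blocks of every $(t+1)$-switch of $v$ by the elements of $A$, giving a donor the number $0$ and its receiver the number $1$.

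For each switch we choose a shift $s\in A$, and move its block number $j$ to child $j+s$. A switch and a shift determine a vector with $4q$ entries. For each child, it records the numbers of free tokens, donors, fresh blocks and special blocks which this switch sends there. As $s$ varies, each block visits each child once. By Lemma \ref{round} with $d=4q$, we can choose the shifts so that in every child:
\begin{itemize}
\item[(B1)] the number of free tokens is within $4q^{h+2}$ of $r'q^{h-1}$;
\item[(B2)] the numbers of donors, fresh blocks and special blocks are each within $4q$ of $1/q$ times their total in $v$.
\end{itemize}

\medskip\noindent\textit{Correcting.}
Suppose that child $s$ now has $r'q^{h-1}+e_s$ free tokens, for $0\le s<q$. The $e_s$ are integers with sum zero. Put
\[
\tau_s=(e_0+\dots+e_s)-\min_{0\le j<q}(e_0+\dots+e_j).
\]
Reading subscripts modulo $q$ and using (B1), we have
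\begin{equation}\label{tau}
\tau_s-\tau_{s-1}=e_s,\qquad 0\le\tau_s\le\tfrac12\sum_j|e_j|\le2q^{h+3}.
\end{equation}
Since $5t\le3(n-1)q$, condition (A3) gives at least $3q^{h+5}$ fresh blocks in $v$, and so at least $3q^{h+4}$ donors. By (B2), every child has at least $3q^{h+3}-4q\ge2q^{h+3}$ donors. We may therefore select $\tau_s$ donors in child $s$. Their receivers lie in child $s+1$.

For each selected donor, take an occupied cell of it, and let $\sigma$ be coordinate $0$ of that cell. The receiver is either empty or fresh. By ($*$), we may assume that its cell with coordinate $0$ equal to $\sigma$ is empty. These two cells lie on one $(t+1)$-line. Transfer one free token from the first to the second. If it was the only free token in its cell, transfer all the packs of that cell with it. This completes the construction of $F_{t+1}$.

\subsection{Relations between $F_{t+1}$ and $F_t$}
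Tokens have moved only along $(t+1)$-lines. There is at most one transfer in each switch, and it goes into an empty cell. Hence $F_{t+1}$ is a $(t+1)$-detachment of $F_t$. We now check (A1)--(A4) for $F_{t+1}$.

A cell which gives tokens either keeps a free token or becomes empty, and a cell which receives tokens gets a free one. No pack is split, and no token leaves $v$. This proves (A1).

Child $s$ loses $\tau_s$ free tokens and gains $\tau_{s-1}$. By \eqref{tau} it ends with exactly $r'q^{h-1}$, which proves (A2).

In each child, at most $\tau_s+\tau_{s-1}\le4q^{h+3}$ blocks take part in a transfer. Only these can cease to be fresh or become special. Since $4q+4q^{h+3}\le5q^{h+3}$, it follows from (B2) that the child has at least
\[
(3nq-5t)q^{h+3}-5q^{h+3}
\]
fresh blocks and at most
\[
(3n^2q^3+5t)q^{h+3}+5q^{h+3}
\]
special blocks. These are the bounds in (A3) and (A4), with $t+1$ and $h-1$ in place of $t$ and $h$.

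\subsection{Construction of $F_{u+1},\dots,F_{n-1}$}
Once $F_u$ has been constructed, declare each free token to be a pack of size $1$, formed at the terminal node containing it. The packs now partition the tokens, and a pack formed at depth $t$ has size $q^{u-t}$. A pack \textit{covers} a terminal node $z$ if it was formed at $z$ or at an ancestor of $z$. By (A2) with $h=0$,
\begin{equation}\label{cover}
\text{every terminal node is covered by exactly $q^{n-u}$ packs.}
\end{equation}
By (A4), a terminal node contains at most $(3n^2q^3+5n)q^4\le4n^2q^7$ special blocks.

For $i=u+1,\dots,u+c$ we obtain $F_i$ by permuting blocks within $i$-switches. In each node of depth $i-1$, list the special blocks switch by switch, and send them to the children $0,1,2,\dots$ in cyclic order. Special blocks of the same switch go to different children, and the plain blocks fill the remaining places. If the node has $y$ special blocks, then each child gets at most $\lceil y/q\rceil$. If there is a far coordinate, then $q^c\ge4n^2q^7$, and consequently
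\begin{equation}\label{alone}
\text{in $F_{u+c}$, each node of depth $u+c$ has at most one special block.}
\end{equation}

A \textit{track} is an assignment of values to all the local and far coordinates, so there are $q^{n-u}$ tracks. We now construct the remaining maps, if any, and give each pack a track, so that:
\begin{itemize}
\item[(C1)] the packs covering any terminal node use each track exactly once;
\item[(C2)] in $F_{n-1}$, each pack lies in a single cell, whose far part is that of its track.
\end{itemize}

Suppose first that $f$ is sparse. Working down from the root, give the packs formed at each node distinct tracks not used at its proper ancestors. By \eqref{cover} this is possible, and (C1) holds. For each far coordinate $i$ in turn, obtain $F_i$ by giving coordinate $i$ of every token the value in the track of its pack. This gives (C2).

To see that $F_i$ is a detachment, take two tokens which share a cell in $F_i$. They lie in the same node of depth $u+c$. All non-empty blocks are special, so by \eqref{alone} they were in the same block of $F_{u+c}$. Hence they agree in coordinate $i$ in $F_{i-1}$. They also agree in every other coordinate, as required.

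Suppose next that $f$ is dense. For each far coordinate $i$ in turn, interchange every special block with the block of its $i$-switch whose coordinate $i$ is zero. By \eqref{alone}, these interchanges are disjoint. In $F_{n-1}$ all special blocks have far part zero, so every cell with a non-zero far part holds exactly one token. This token is a pack of size $1$, and we give it the track of its cell.

For each terminal node, these packs use every track with a non-zero far part exactly once. By \eqref{cover}, exactly $q^{c+1}$ other packs cover that node, and they all lie in cells with far part zero. There are exactly $q^{c+1}$ tracks with far part zero, and we assign them by working down from the root as before. Again (C1) and (C2) hold.

\subsection{$F_{n-1}$ has a short program}
Order the coordinates by putting the local and far ones first, followed by $1,\dots,u$. Let $K$ be a pack formed at a node $v$ of depth $t$, and let $C_K$ be the set of cells of $v$ which have the track of $K$. Then $C_K$ is a cylinder, and $|C_K|=q^{u-t}=|K|$. By (C1), these cylinders partition $V$. So there is a permutation $\pi$ of $V$ with $\pi(K)=C_K$ for every pack $K$.

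Let $x_K$ be the cell holding $K$ in $F_{n-1}$. It lies in $v$, by (A1) and because coordinates $1,\dots,u$ have not changed since $F_u$. Let $p_K$ be the point which has the track of $K$ and agrees with $x_K$ in coordinates $1,\dots,u$. Then $p_K\in C_K$. By (C2), $p_K$ and $x_K$ differ only in local coordinates.

Let $\kappa$ be the collapse which sends each $C_K$ to $p_K$. The points $p_K$ are distinct, so there is a map $g$ which sends each $p_K$ to $x_K$ and fixes all other points. Now
\[
F_{n-1}=g\circ\kappa\circ\pi,
\]
and $g$ changes only the $c+1$ local coordinates. By \eqref{pass}, Lemma \ref{collapse} and \eqref{local},
\[
\ell(f)\le n+(2n-1)+\big(4(c+1)-3\big)=3n+4c.
\]
Theorem \ref{upper} follows from the choice of $c$. \qed

\section{Proofs of Theorems \ref{large} and \ref{fixed}}\label{prooflower}
In both proofs, tokens have to be merged before the program can finish with more than a few coordinates. The merging takes many instructions, and almost every coordinate must still be updated afterwards. Given a program $g_1,\dots,g_L$, we write $G_t=g_t\circ\dots\circ g_1$, where $G_0$ is the identity.

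\subsection{Construction of a map for Theorem \ref{large}}
Let $m=\lceil12n/\log_2q\rceil$. We must find $f$ with $\ell(f)\ge3n-2m$. A constant map needs $n$ instructions, so we may assume that $m<n$. In particular, $q>4$. The obstruction to merging will be a regular hypergraph that cannot be divided into $q$ regular parts of equal degree; such indecomposability was studied by Alon and Berman \cite{AB}.

Put $R=q^{n-m}$, and let $k$ be the least integer with $2^{k-1}>R/q$. Then $2^{k-1}\le2R/q\le R/2$ and $k\le n\log_2q$. Let $D=2k\binom nm$. With $y=m\log_2q\ge12n\ge24$, we have
\begin{equation}\label{D}
2^nD\le2n4^n\log_2q\le\tfrac16y^2\,2^{y/6}\le2^{y/2}=q^{m/2}.
\end{equation}
At most $2^nq^{n-m/2}$ words of $V$ agree with a given word in $m/2$ or more coordinates. By \eqref{D}, we can greedily choose $D$ words, any two of which agree in fewer than $m/2$ coordinates.

Allot $2k$ of these words to each $m$-set $E$ of coordinates. A word allotted to $E$ determines the \textit{subcube} of the $R$ points which agree with it on $E$. Two subcubes for the same $E$ are disjoint. If distinct subcubes for $E$ and $E'$ meet, then $|E\cap E'|<m/2$, so they have at most $Rq^{-m/2}$ common points. Call a point \textit{shared} if it lies in more than one of the $D$ subcubes. By \eqref{D}, each subcube has at most $R/4$ shared points.

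We next label the points of the union $W$ of the subcubes. First give all shared points distinct labels. Then treat each $E$ as follows, calling its subcubes $C_1,C_1',\dots,C_k,C_k'$. Let $Y_0$ consist of one new label. For $1\le i\le k$, let $Z_i$ consist of $2^{i-1}$ new labels, and put $Y_i=Y_{i-1}\cup Z_i$. Thus $|Y_{i-1}|=|Z_i|=2^{i-1}$. Let $U_i$ consist of the labels of the shared points in $C_i\cup C_i'$, together with enough new labels to make $|U_i|=R-2^{i-1}$. This is possible because $R-2^{i-1}\ge R/2$. Label the unshared points of $C_i$ and $C_i'$ so that
\begin{equation}\label{labels}
\text{$C_i$ is labelled bijectively by $U_i\cup Y_{i-1}$, and $C_i'$ by $U_i\cup Z_i$.}
\end{equation}

For every $E$, this labelling has the following property:
\begin{itemize}
\item[(D1)] no function $W\to A$ which depends only on the label takes each value exactly $R/q$ times on each subcube for $E$.
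\end{itemize}
Indeed, by \eqref{labels} such a function would have the same multiset of values on $Y_{i-1}$ as on $Z_i$. By induction it would be constant on every $Y_i$. It would then take one value at least $|Y_{k-1}|>R/q$ times on $C_k$.

Let $A_0,A_1$ be disjoint subsets of $A$ of size $\lfloor q/2\rfloor$. By \eqref{D} we have $4^nD\le q^m$, so
\[
|W|\le Dq^{n-m}\le(q/4)^n\le\lfloor q/2\rfloor^n.
\]
We may therefore identify the set of labels with a subset $\Lambda$ of $A_0^n$, and choose a set $H\subseteq A_1^n$ of size $|W|-|\Lambda|$. Let $f$ send each point of $W$ to its label, and send $V\setminus W$ bijectively onto $V\setminus(\Lambda\cup H)$. The image of $f$ is $V\setminus H$.

\subsection{Every program for $f$ is long}
Take a program for $f$ of length $L$. Let $t\ge0$ be least such that some coordinate $i$ is not updated after the first $t$ instructions. We claim that
\begin{itemize}
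\item[(D2)] for $a\in W$, the point $G_t(a)$ depends only on the label of $a$.
\end{itemize}
Write $f=G\circ G_t$, where $G$ does not change coordinate $i$. For a label $b$, the hyperplane $P=\{x:x_i=b_i\}$ is disjoint from $H$, so it lies in the image of $f$. Hence $G$ maps $P$ onto $P$, and is injective on $P$. If $a$ has label $b$, then $G_t(a)$ is the unique point of $P$ which $G$ sends to $b$. This proves (D2).

For each $m$-set $E$, the subcubes $C_1$ and $C_1'$ contain two points with the same label, and these points differ on $E$. By (D2), one of the first $t$ instructions updates a coordinate in $E$. So these instructions update more than $n-m$ different coordinates. Choose $s<t$ such that the first $s$ instructions update exactly $n-m$ different coordinates, and now let $E$ be the set of the other $m$.

The map $G_s$ sends each subcube for $E$ into itself. It is injective there, because $f$ is, so it permutes the subcube. Hence, for $j\notin E$, coordinate $j$ of $G_s$ takes each value exactly $R/q$ times on each subcube for $E$. By (D1) and (D2), it is not the same function as coordinate $j$ of $G_t$.

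Thus $g_{s+1},\dots,g_t$ update all $n-m$ coordinates outside $E$, as well as some coordinate in $E$. It follows that $t\ge2(n-m)+1$. By the minimality of $t$, every coordinate other than $i$ is updated after $g_t$. Therefore
\[
L\ge t+n-1\ge3n-2m,
\]
which proves Theorem \ref{large}. \qed

\subsection{Proof of Theorem \ref{fixed}}
We extend the count of permutation programs in \cite[Section 3.2]{GR} to programs which merge tokens. Let $n$ be large; implied constants may depend on $q$. Put $m=\lceil\sqrt{n\ln n}\,\rceil$ and $\delta=\sqrt{(\ln n)/m}$. For an $m$-set $I$ of coordinates, call a point \textit{$I$-rich} if at least $(1/q+\delta)m$ of its coordinates in $I$ are zero. By Hoeffding's inequality, at most $Ne^{-2\delta^2m}=N/n^2$ points are $I$-rich.

Let $\mathcal F$ be the set of maps $f$ such that, for every $m$-set $I$, the point $f(a)$ is $I$-rich for all but at most $2N/n^2$ inputs $a$. We estimate $|\mathcal F|$ in two ways.

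Let $\mu$ be the distribution on $A$ which gives $0$ probability $1/q+2\delta$, and gives the other symbols equal probabilities. Its entropy is $\ln q-O(\delta^2)$. Choose a random map $f$ by drawing all $nN$ coordinates of its values independently from $\mu$. By Hoeffding's inequality, $f(a)$ fails to be $I$-rich with probability at most $n^{-2}$. A second application, with a union bound over $I$, gives
\[
\Pr(f\notin\mathcal F)\le2^ne^{-2N/n^4}\le1/n.
\]
So the entropy of $f$ is at most $\ln2+\ln|\mathcal F|+N\ln q$. As this entropy equals $nN(\ln q-O(\delta^2))$, we obtain
\begin{equation}\label{many}
\ln|\mathcal F|\ge N\big(n\ln q-O(\sqrt{n\ln n})\big).
\end{equation}

Now take $f\in\mathcal F$ and a program for it of length at most $L_q(n)$. Let $t\ge0$ be least such that, for some $m$-set $I$, no coordinate in $I$ is updated after the first $t$ instructions. Then $G_t(a)$ agrees with $f(a)$ on $I$, so the image of $G_t$ has at most $3N/n^2$ points. In particular, $t\ge1$. By minimality, all $n-m$ coordinates outside $I$ are updated later. Hence
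\[
t\le T:=L_q(n)-n+m,
\]
and $T\le4n$ by Lemma \ref{known}. Given $G_t$, there are at most $N^{3N/n^2}$ possibilities for $f$.

To count the possibilities for $G_t$, pad its program with identity instructions to length $T$. There are $n^T$ signatures. For a given signature, there are $TN/q\le2nN$ pairs consisting of a time and a line in the direction updated at that time. Call a pair \textit{merging} if the instruction sends two currently occupied cells of the line to the same cell. Each merging pair lowers the number of occupied cells, so at most $N$ pairs are merging. They can be chosen in at most $(2en)^N$ ways, and on each of them the instruction acts in one of $q^q$ ways. On every other pair, its action can be replaced by a permutation of the line without changing $G_t$. Therefore
\[
|\mathcal F|\le N^{3N/n^2}\,n^T(2en)^N q^{qN}(q!)^{TN/q},
\]
so $\ln|\mathcal F|\le(TN/q)\ln q!+O(N\ln n)$. Comparison with \eqref{many} gives
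\[
T\ge\frac{q\ln q}{\ln q!}\,n-O\big(\sqrt{n\ln n}\big).
\]
Since $L_q(n)=T+n-m$, the theorem follows. \qed

\section{Corollaries}\label{cor}
We first answer the question of Burckel, Gioan and Thom\'e.

\begin{corollary}\label{answer}
For every $n\ge2$,
\[
3n-2\le\max_{q\ge2}L_q(n)\le3n+8\log_2n+40.
\]
If $q\ge2^{12n}$, then $3n-2\le L_q(n)\le3n+32$. For the Boolean alphabet, $L_2(n)=(3+o(1))n$.
\end{corollary}
\begin{proof}
The upper bounds follow from Theorem \ref{upper}, since $\lceil\log_q(4n^2)\rceil$ is at most $2\log_2n+3$, and equals $1$ when $q\ge4n^2$. The lower bounds follow from Theorems \ref{large} and \ref{fixed}.
\end{proof}

Next, place a processor at each vertex of the hypercube $\{0,1\}^n$, with room for one indivisible item. In a \textit{round}, one direction is chosen, and each processor either keeps its item or replaces it by a copy of the item of its neighbour in that direction. A \textit{multicast request} is a map $f$, where processor $a$ asks for the original item of processor $f(a)$.

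\begin{corollary}
Every multicast request on the $n$-dimensional hypercube can be served in $3n+O(\log n)$ rounds, and some requests need $3n-O(\sqrt{n\log n})$ rounds.
\end{corollary}
\begin{proof}
A round is described by an instruction $g$, with processor $a$ reading from $g(a)$. After rounds $g_1,\dots,g_L$, processor $a$ holds the original item of $(g_1\circ\dots\circ g_L)(a)$. So the least number of rounds is $\ell(f)$, and Theorems \ref{upper} and \ref{fixed} apply.
\end{proof}

A cascade of $q$-ary butterfly stages, in any order of the coordinates, is a rearrangeable multicast network exactly when every map has a program with the corresponding signature \cite[Section 3]{BGT}.

\begin{corollary}
There are absolute constants $\varepsilon>0$ and $n_0$ such that, for all $q\ge2$ and $n\ge n_0$, such a network has at least $(2+\varepsilon)n$ stages. In particular, two butterflies do not suffice.
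\end{corollary}
\begin{proof}
The number of stages is at least $L_q(n)$. For $q\ge2^{48}$, Theorem \ref{large} gives $L_q(n)\ge5n/2-2$. For each of the finitely many remaining values of $q$, apply Theorem \ref{fixed}, noting that $q^q>q!$.
\end{proof}

Two further questions are left open. For a fixed $q\ge3$, our lower bounds do not reach the coefficient $3$, although they approach it as $q$ grows. Also, the signature in the proof of Theorem \ref{upper} depends on the map, and we do not know whether a single signature of length $(3+o(1))n$ can serve all maps.

\begin{thebibliography}{99}
\bibitem{AB} N. Alon and K. A. Berman, Regular hypergraphs, Gordon's lemma, Steinitz' lemma and invariant theory, \textit{J. Combin. Theory Ser. A} 43 (1986), 91--97.
\bibitem{Bah} M. A. Bahmanian, Detachments of hypergraphs I: The Berge--Johnson problem, \textit{Combin. Probab. Comput.} 21 (2012), 483--495.
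\bibitem{BG} I. B\'ar\'any and V. S. Grinberg, On some combinatorial questions in finite-dimensional spaces, \textit{Linear Algebra Appl.} 41 (1981), 1--9.
\bibitem{Bar} Zs. Baranyai, On the factorization of the complete uniform hypergraph, in \textit{Infinite and Finite Sets}, Vol. I, North-Holland, 1975, 91--108.
\bibitem{Be} V. E. Bene\v s, Optimal rearrangeable multistage connecting networks, \textit{Bell System Tech. J.} 43 (1964), 1641--1656.
\bibitem{Br} F. Bridoux, Sequentialization and procedural complexity in automata networks, arXiv:1803.00438.
\bibitem{Bu} S. Burckel, Closed iterative calculus, \textit{Theoret. Comput. Sci.} 158 (1996), 371--378.
\bibitem{BGT09} S. Burckel, E. Gioan and E. Thom\'e, Mapping computation with no memory, in \textit{Unconventional Computation}, Lecture Notes in Comput. Sci. 5715, Springer, 2009, 85--97.
\bibitem{BGT} S. Burckel, E. Gioan and E. Thom\'e, Computation with no memory, and rearrangeable multicast networks, \textit{Discrete Math. Theor. Comput. Sci.} 16 (2014), 121--142; arXiv:1310.5380.
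\bibitem{BM} S. Burckel and M. Morillon, Quadratic sequential computations of Boolean mappings, \textit{Theory Comput. Syst.} 37 (2004), 519--525.
\bibitem{CFG} P. J. Cameron, B. Fairbairn and M. Gadouleau, Computing in permutation groups without memory, arXiv:1310.6008.
\bibitem{GR} M. Gadouleau and S. Riis, Memoryless computation: new results, constructions, and extensions, \textit{Theoret. Comput. Sci.} 562 (2015), 129--145; arXiv:1111.6026.
\bibitem{Of} Yu. P. Ofman, A universal automaton, \textit{Trans. Moscow Math. Soc.} 14 (1965), 200--215.
\bibitem{Th} C. D. Thompson, Generalized connection networks for parallel processor intercommunication, \textit{IEEE Trans. Comput.} C-27 (1978), 1119--1125.
\end{thebibliography}

\end{document}
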